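\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\FO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FD}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tmu}{\tilde{\bm\mu}}
\newcommand{\MdR}{\mathcal{M}^*_{\bm\mu,\mathbf{r}}}
\newcommand{\dmr}{d_{\bm\mu,\mathbf{r}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
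\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Coef}{Coef}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Split flags and the weight polynomial of open de Rham spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Hausel, Wong and Wyss for the weight polynomial of the open de Rham space of irregular connections on the trivial bundle on $\mathbb{P}^1$. We fibre each coadjoint orbit in affine spaces over a variety of flags with a splitting. Linear algebra then reduces the problem to counting indecomposable tuples of such flags, which is done by taking an ordinary logarithm. The proof needs no Fourier transform, finite fields or character theory. It treats tame and irregular poles together, and so gives the motivic class also when tame poles are present.
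\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purity conjecture of \cite{HRV,HLV} predicts that the pure part of the cohomology of a character variety is the cohomology of its additive analogue. For the wild character varieties of $\mathbb{P}^1$, the additive analogues are Boalch's open de Rham spaces \cite{Bo}, and a formula for the mixed Hodge polynomial was conjectured in \cite{HMW}. Hausel, Wong and Wyss \cite{HWW} proved that the pure part of this formula is the weight polynomial of the open de Rham space. Our purpose is to give a simpler proof of their theorem. We begin with its statement.

\subsection{Open de Rham spaces}\label{s:setup}

We work over $\C$. Fix integers $n\geq1$, $k\geq0$ and $s\geq1$, and a tuple $\mathbf r=(r_1,\dots,r_s)$ of positive integers with sum $r$. There will be $d=k+s$ poles, of orders
\[ m_1=\dots=m_k=1,\qquad m_{k+i}=r_i+1\quad(1\leq i\leq s). \]
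Put $\G=\GL_n(\C)$, $\g=\mathfrak{gl}_n(\C)$ and $\RR_m=\C[z]/(z^m)$. The group $\G_m=\GL_n(\RR_m)$ acts on polar parts $Y=Y_mz^{-m}+\dots+Y_1z^{-1}$, with $Y_j\in\g$, by conjugating and discarding the non-negative powers of $z$. We write $\Ad$ for this action, $\FO(Y)$ for the orbit of $Y$, and $\Res Y=Y_1$.

For $1\leq i\leq d$ fix a partition $\mu^i=(\mu^i_1,\dots,\mu^i_{l_i})$ of $n$ and a diagonal polar part
\begin{equation}\label{e:C}
C^i=\diag\big(c^i_1\,\mathrm{Id}_{\mu^i_1},\dots,c^i_{l_i}\,\mathrm{Id}_{\mu^i_{l_i}}\big),\qquad c^i_j\in z^{-m_i}\C[z]/\C[z],
\end{equation}
such that the coefficients of $z^{-m_i}$ in $c^i_1,\dots,c^i_{l_i}$ are distinct. At the irregular poles $i>k$ we require $\mu^i=(1^n)$. Put $\bm\mu=(\mu^1,\dots,\mu^k)$ and $\tmu=(\mu^1,\dots,\mu^d)$.

Let $\FD$ be the set of integer arrays $\alpha=(\alpha^i_j)$ with $0\leq\alpha^i_j\leq\mu^i_j$ for which $|\alpha|:=\sum_j\alpha^i_j$ does not depend on $i$. We assume that $(C^1,\dots,C^d)$ is \emph{generic}, meaning that for $\alpha\in\FD$
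\begin{equation}\label{e:gen}
\sum_{i,j}\alpha^i_j\Res c^i_j=0\quad\Longleftrightarrow\quad\alpha=0\ \text{ or }\ \alpha=\tmu .
\end{equation}
The \emph{open de Rham space} is the affine quotient
\[
\MdR=Z/\!\!/\G,\qquad Z=\Big\{(Y^1,\dots,Y^d)\in\prod_{i=1}^d\FO(C^i)\ :\ \sum_{i=1}^d\Res Y^i=0\Big\}.
\]
These are the hypotheses and the definition of \cite[\S3.1]{HWW}. When the space is non-empty its dimension is
\[
\dmr=\sum_{i=1}^d m_i\Big(n^2-\sum_j(\mu^i_j)^2\Big)-2(n^2-1).
\]

\subsection{The formula of Hausel, Wong and Wyss}

Let $\x_1,\x_2,\dots$ be disjoint infinite sets of variables, and let $\tilde H_\lambda$ be the modified Macdonald polynomial of \cite{GH}. The genus zero Cauchy kernel in $p$ sets of variables is
\[
\Omega_p=\sum_\lambda\mathcal H_\lambda(z,w)\prod_{i=1}^p\tilde H_\lambda(z^2,w^2;\x_i),\qquad
\mathcal H_\lambda(z,w)=\prod_{\square\in\lambda}\frac1{(z^{2a+2}-w^{2\ell})(z^{2a}-w^{2\ell+2})}.
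\]
Here $\lambda$ runs over all partitions, and $a$ and $\ell$ are the arm and leg lengths of the box. With $\Log$ the plethystic logarithm and $\langle\,,\rangle$ the Hall pairing, put
\begin{equation}\label{e:H}
\BH_{\tmu,r}(z,w)=(z^2-1)(1-w^2)\Big\langle\Log\Omega_{d+r},\ \prod_{i=1}^dh_{\mu^i}(\x_i)\prod_{i=d+1}^{d+r}s_{(1^n)}(\x_i)\Big\rangle .
\end{equation}
The weight polynomial of a variety $X$ is $E(X;q)=\sum_{i,j}(-1)^i\dim\mathrm{Gr}^W_jH^i_c(X,\C)\,q^{j/2}$.

\begin{thm}[{\cite[Theorem 1.3.1]{HWW}}]\label{t:main}
$E(\MdR;q)=q^{\dmr/2}\,\BH_{\tmu,r}(0,q^{1/2})$.
\end{thm}

The right side lies in $\Q(q)$, so one may equally sum over even weights only, as in \cite{HWW}.

\begin{rmk}
In \eqref{e:H} we have corrected two misprints in the definition displayed in \cite[\S1.3]{HWW}. First, there are $r$ Schur factors rather than $s$, one for each additional set of variables. Second, there is no prefactor $(-1)^{rn}$. Indeed, for $n=1$ the space is a point and \eqref{e:H} equals $1$ for every $r$. That prefactor belongs to the form of the kernel used in \cite[\S1.1]{HMW}, where it cancels the signs in the factor $\prod_\square(-z^{2a}w^{2\ell})^r$; compare \eqref{e:twisted} below.
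\end{rmk}

\subsection{Method of proof and layout of the paper}

The only earlier proof we know is that of \cite{HWW}, part of which appeared in Wyss's thesis \cite{Wy}. It computes the Fourier transform of an irregular orbit by a stationary phase argument. Over a finite field, the result is matched with the transforms of a semisimple orbit and of the nilpotent cone, which are known through Deligne--Lusztig induction and the Steinberg character \cite{Le15}. Theorems of Letellier \cite{Le13} convert the point count into symmetric functions, and a theorem of Katz \cite[Appendix]{HRV} leads back to $\C$.

We use none of these results. To a point of $\FO(C^i)$ we attach a flag in $\C^n$ together with a splitting of it modulo $z^{m_i-1}$. The proof then has three steps.
\begin{enumerate}
\item The variety $Z$ is a bundle of affine spaces over the variety of indecomposable $d$-tuples of split flags (Sections \ref{s:prelim} and \ref{s:odr}).
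\item Because there is an irregular pole, the endomorphisms of a tuple are simultaneously diagonalisable. Its indecomposable summands are therefore canonical, and the indecomposables are counted by the logarithm of an explicit series $\Psi$ (Section \ref{s:mot}).
\item At $z=0$ only the partitions $\lambda=(1^N)$ contribute to \eqref{e:H}, and their contributions are the terms of $\Psi$ (Section \ref{s:comp}).
\end{enumerate}
The outside results needed are the standard facts listed in Sections \ref{s:groth} and \ref{s:sym}. We also obtain the motivic class of $\MdR$ for all $k$ (Corollary \ref{c:closed}), which \cite[Theorem 4.3.1]{HWW} gives for $k=0$. We do not address the conjectured purity of $H^*(\MdR)$; see \cite{HJV} for related results.

Step 1 follows an idea of Crawley-Boevey \cite[Theorem 3.3]{CB} and Crawley-Boevey--Van den Bergh \cite[Proposition 2.2.1]{CBV}, who project a generic fibre of a quiver moment map onto the indecomposable representations. Mozgovoy \cite{Moz} combined that idea with Hua's formula \cite{Hua} to replace a Fourier transform computation for Nakajima varieties, and Vernet \cite{Ver} extended it to quiver representations over truncated polynomial rings. The subalgebra $\fp$ of Section \ref{s:flags} is a polarisation satisfying Pukanszky's condition, in the language of the orbit method \cite{Kir}. For $m=1$ it gives the classical description of a semisimple orbit as a twisted cotangent bundle. Related descriptions of irregular orbits are in \cite[\S2]{Bo} and \cite[\S3.2]{HY}.

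What we add is a choice of polarisation which leaves no nilpotent endomorphisms, so that no analogue of Hua's formula is needed, and the direct comparison in Step 3. The absence of nilpotents is the counterpart of the observation in \cite[Theorem 4.2.1]{HWW} that the Fourier transform of an irregular orbit is supported on semisimple matrices.

\section{Preliminaries}\label{s:prelim}

\subsection{The Grothendieck ring and principal bundles}\label{s:groth}

Let $\mathscr M$ be the Grothendieck ring of complex varieties with $\BL=[\mathbb A^1]$ and all $\BL^j-1$, $j\geq1$, inverted. We use the following facts.
\begin{itemize}
\item The weight polynomial defines a ring homomorphism $E:\mathscr M\to\Q(q^{1/2})$ with $E(\BL)=q$ \cite[Appendix]{HRV}.
\item Classes are multiplicative in Zariski locally trivial fibrations. They are also preserved by bijective morphisms, since in characteristic zero these are piecewise isomorphisms.
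\item Principal bundles for products of general linear groups, in particular for tori, are Zariski locally trivial \cite{Se}.
\item If a reductive group acts on an affine variety with trivial stabilisers, then the map to the affine quotient is a principal bundle in the \'etale topology \cite[\S III.1]{Lu}.
\end{itemize}
For a sequence $\beta$ of non-negative integers with sum $N$, put
\[
(q)_N=\prod_{j=1}^N(1-q^j),\qquad
\binom N\beta_{\!q}=\frac{(q)_N}{\prod_j(q)_{\beta_j}},\qquad
|\GL_N|_q=\prod_{j=0}^{N-1}q^j(q^{j+1}-1).
\]
At $q=\BL$, the last two are the classes of the variety of flags of type $\beta$ and of $\GL_N$.

\subsection{Split flags}\label{s:flags}

Fix $m\geq1$ and non-negative integers $\beta=(\beta_1,\dots,\beta_l)$ with sum $n$. Put $b(\beta)=\sum_{j<j'}\beta_j\beta_{j'}$.

\begin{defn}
A \emph{split flag} of order $m$ and type $\beta$ on an $n$-dimensional vector space $V$ consists of subspaces $0=F_0\subset\dots\subset F_l=V$ with $\dim F_j/F_{j-1}=\beta_j$, and $\RR_{m-1}$-submodules $F'_0\supset\dots\supset F'_l$ of $V\otimes\RR_{m-1}$, such that for all $j$
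\[ V\otimes\RR_{m-1}=(F_j\otimes\RR_{m-1})\oplus F'_j . \]
We write $\Fl_{m,\beta}$ for the variety of these on $V=\C^n$, a locally closed subvariety of a product of Grassmannians.
\end{defn}

Since $\RR_0=0$, a split flag of order $1$ is just a flag. In general, choosing $F'$ amounts to choosing for each $j$ a complement $W_j$ to $F_{j-1}\otimes\RR_{m-1}$ in $F_j\otimes\RR_{m-1}$, through
\begin{equation}\label{e:W}
W_j=(F_j\otimes\RR_{m-1})\cap F'_{j-1},\qquad F'_j=W_{j+1}\oplus\dots\oplus W_l .
\end{equation}
In a basis adapted to $F$, these choices are permuted simply transitively by the block upper unitriangular matrices over $\RR_{m-1}$. Such matrices form an affine space of dimension $(m-1)b(\beta)$, and adapted bases exist Zariski locally on the flag variety. Hence
\begin{equation}\label{e:Fl}
[\Fl_{m,\beta}]=\BL^{(m-1)b(\beta)}\binom n\beta_{\!\BL}.
\end{equation}

Let $\G_m$ act on $F$ through reduction modulo $z$, and on $F'$ through reduction modulo $z^{m-1}$. This is an action on $\Fl_{m,\beta}$, because two direct summands of a free module are complementary if and only if their reductions modulo $z$ are. Let $\FF_0$ be the standard split flag, whose $W_j$ is spanned by the $j$-th block of basis vectors. By the previous paragraph, the map $g\mapsto g\FF_0$ is surjective and has Zariski local sections.

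Write $\g_m=\mathfrak{gl}_n(\RR_m)=\fn_-\oplus\fl\oplus\fn_+$ for the decomposition into strictly lower triangular, diagonal and strictly upper triangular block matrices over $\RR_m$. A matrix preserves $\FF_0$ when it is block upper triangular modulo $z$ and block lower triangular modulo $z^{m-1}$. So the stabiliser of $\FF_0$ is the unit group $\fp^\times$ of the associative algebra
\begin{equation}\label{e:p}
\fp=\fl\oplus\fu,\qquad\fu=z\,\fn_-\oplus z^{m-1}\fn_+ .
\end{equation}
The two summands of $\fu$ are nilpotent algebras, stable under multiplication by $\fl$ on either side, and they annihilate each other because $z^m=0$. Thus $\fu$ is a nilpotent two-sided ideal of $\fp$, and $\fp/\fu=\fl$. Its dimension is $m\,b(\beta)$.

\subsection{Coadjoint orbits}

The $\G_m$-invariant pairing $(Y,\xi)=\Res\tr(Y\xi)$ identifies polar parts of order at most $m$ with the dual of $\g_m$. Let $\fp^\perp$ be the annihilator of $\fp$. Let $C$ be as in \eqref{e:C}, with order $m$, entries $c_j$ and block sizes $\beta_j$.

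Multiplication by $z^m$ identifies polar parts with $\g_m$, and $\FO(C)$ with the conjugacy class of $D=z^mC$. This class is closed, hence affine. Indeed, by the Chinese remainder theorem it consists of the $A$ which satisfy $\prod_j(A-z^mc_j)=0$ and have the same characteristic polynomial as $D$ modulo $z$.

\begin{lem}\label{l:orbit}
There is a $\G_m$-equivariant morphism $\pi:\FO(C)\to\Fl_{m,\beta}$ with
\[ \pi^{-1}(g\FF_0)=\Ad_g(C+\fp^\perp)\qquad(g\in\G_m). \]
Moreover $\dim\fp^\perp=m\,b(\beta)$.
\end{lem}

\begin{proof}
After multiplication by $z^m$, the pairing of $A$ and $\xi$ is the coefficient of $z^{m-1}$ in $\tr(A\xi)$. It pairs $\fl$ with itself and $\fn_\pm$ with $\fn_\mp$, and the annihilator of $z^j\fn_\pm$ in $\fn_\mp$ is $z^{m-j}\fn_\mp$. Hence $\fp^\perp$ corresponds to $\fu$.

The map $\delta(v)=vD-Dv$ kills $\fl$ and multiplies each off-diagonal block by a unit of $\RR_m$. So the stabiliser of $D$ is $\fl^\times\subset\fp^\times$, and $\pi(\Ad_gC)=g\FF_0$ defines an equivariant morphism. It remains to show that the $\fp^\times$-orbit of $D$ is $D+\fu$.

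The orbit lies in $D+\fu$ because $D$ is central in $\fp/\fu$. Conversely, given $u\in\fu$, we look for $v\in\fu$ with $(1+v)D=(D+u)(1+v)$, that is, with
\[ \delta(v)-uv=u. \]
The left side is a linear endomorphism of $\fu$, so it suffices to prove it injective. Now $\delta$ is injective on $\fu$ and preserves each power $\fu^j$ of this ideal, so it is bijective on each $\fu^j$. Hence if $\delta(v)=uv$ and $v\in\fu^j$, then $v\in\fu^{j+1}$. As $\fu$ is nilpotent, $v=0$.
\end{proof}

\section{Open de Rham spaces and indecomposable tuples}\label{s:odr}

\subsection{Tuples of split flags}

We return to the notation of Section \ref{s:setup}. For $\alpha\in\FD$ let
\[ X_\alpha=\prod_{i=1}^d\Fl_{m_i,\alpha^i} \]
be the variety of $d$-tuples of split flags of type $\alpha$ on $V=\C^{|\alpha|}$. For $i>k$ the entries of $\alpha^i$ are $0$ or $1$, so $b(\alpha^i)=\binom{|\alpha|}2$. Thus \eqref{e:Fl} gives
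\begin{equation}\label{e:X}
[X_\alpha]=\BL^{r\binom{|\alpha|}2}\prod_{i=1}^d\binom{|\alpha|}{\alpha^i}_{\!\BL}.
\end{equation}
For $\FF\in X_\alpha$, let $\End(\FF)$ be the algebra of those $\xi\in\End_\C(V)$ which preserve every $F_j$ and, after extension of scalars, every $F'_j$ in each of the $d$ split flags. For $\alpha\neq0$, let $X^\circ_\alpha\subset X_\alpha$ be the locus where $\End(\FF)=\C$. It is open, by semicontinuity of $\dim\End(\FF)$. We call its points \emph{indecomposable}, as the next lemma justifies.

\begin{lem}\label{l:end}
For $\alpha\neq 0$ and $\FF\in X_\alpha$ we have $\End(\FF)=\C e_1\oplus\dots\oplus\C e_t$, where $e_1,\dots,e_t$ are non-zero orthogonal idempotents with sum $1$.
\end{lem}

\begin{proof}
As $s\geq1$, we have $m_d\geq2$ and $\alpha^d_j\leq1$. Reducing the modules $W_j$ of \eqref{e:W} for the last split flag modulo $z$ therefore decomposes $V$ into lines, each preserved by $\End(\FF)$. So $\End(\FF)$ is a unital subalgebra of the algebra of functions on a finite set. Any such subalgebra consists of the functions constant on the blocks of some partition of that set.
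\end{proof}

\subsection{A bundle of affine spaces}

Lemma \ref{l:orbit} gives a $\G$-equivariant morphism $\pi:\prod_i\FO(C^i)\to X_{\tmu}$.

\begin{prop}\label{p:bundle}
The morphism $\pi$ restricts to a Zariski locally trivial fibration $Z\to X^\circ_{\tmu}$ whose fibres are affine spaces of dimension $\dmr/2$. In particular, both varieties are empty if $\dmr<0$.
\end{prop}

\begin{proof}
Let $\FF^i_0$ and $\fp_i$ be the standard split flag and the algebra \eqref{e:p} at the $i$-th pole. If $\FF=(g_i\FF^i_0)_i$ with $g_i\in\G_{m_i}$, then
\begin{equation}\label{e:End}
\End(\FF)=\{\xi\in\g\ :\ g_i^{-1}\xi g_i\in\fp_i\text{ for all }i\}.
\end{equation}
Put $\rho(Y)=\sum_i\Res Y^i$, so that
\begin{equation}\label{e:rho}
\tr(\rho(Y)\xi)=\sum_i(Y^i,\xi)\qquad(\xi\in\g).
\end{equation}

We first show that $\pi(Z)\subset X^\circ_{\tmu}$. Let $Y=(\Ad_{g_i}C^i)_i\in Z$, and let $e\in\End(\pi(Y))$ be an idempotent. Then $g_i^{-1}eg_i$ is an idempotent of $\fp_i$. Taking diagonal blocks is an algebra homomorphism on $\fp_i$, so the $j$-th diagonal block of $g_i^{-1}eg_i$ is an idempotent matrix over the local ring $\RR_{m_i}$. Its trace is therefore an integer $\alpha^i_j$ between $0$ and $\mu^i_j$, namely the rank of its image. Since $\sum_j\alpha^i_j=\tr e$ for each $i$, we have $\alpha\in\FD$. Now
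\[
0=\tr(\rho(Y)e)=\sum_i(C^i,g_i^{-1}eg_i)=\sum_{i,j}\alpha^i_j\Res c^i_j .
\]
By \eqref{e:gen}, $\tr e$ is $0$ or $n$, so $e$ is $0$ or $1$. Lemma \ref{l:end} now gives $\End(\pi(Y))=\C$.

Next let $\FF=(g_i\FF^i_0)_i\in X^\circ_{\tmu}$. On the affine space $\pi^{-1}(\FF)=\prod_i\Ad_{g_i}(C^i+\fp_i^\perp)$ the map $\rho$ is affine linear. It takes values in $\mathfrak{sl}_n$, by \eqref{e:gen} for $\alpha=\tmu$. By \eqref{e:End} and \eqref{e:rho}, the image of its linear part has orthogonal complement $\End(\FF)=\C$ for the trace form on $\g$. Hence $\rho$ maps $\pi^{-1}(\FF)$ onto $\mathfrak{sl}_n$, and its zero set there is an affine space of dimension
\[ \sum_im_i\,b(\mu^i)-(n^2-1)=\dmr/2. \]
Zariski locally on $X^\circ_{\tmu}$ we may choose the $g_i$ to be morphisms. Then $Z$ is defined by a family of inhomogeneous linear systems of full rank, and it is a product wherever a given maximal minor is non-zero.
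\end{proof}

For $0\neq\alpha\in\FD$ put $a_\alpha=[X^\circ_\alpha]/[\GL_{|\alpha|}]\in\mathscr M$.

\begin{cor}\label{c:class}
$[\MdR]=\BL^{\dmr/2}(\BL-1)\,a_{\tmu}$.
\end{cor}

\begin{proof}
The stabiliser in $\G$ of $Y\in Z$ lies in $\End(\pi(Y))=\C$, so $Z\to\MdR$ is a principal $\PGL_n$-bundle. The leading coefficient of $Y^d$ is conjugate to the regular diagonal matrix $C^d_{m_d}$. It thus defines an equivariant map $Z\to\G/\T$, where $\T$ is the diagonal torus. This map reduces the structure group to the torus $\T/\C^\times$, so the bundle is Zariski locally trivial. Therefore
\[ [\MdR]\,\frac{[\G]}{\BL-1}=[Z]=\BL^{\dmr/2}[X^\circ_{\tmu}].\qedhere \]
\end{proof}

\section{Motivic classes}\label{s:mot}

\subsection{Counting indecomposable tuples}

Define
\begin{equation}\label{e:Psi}
\Psi=\sum_{N\geq0}\frac{q^{r\binom N2}}{|\GL_N|_q}\prod_{i=1}^df_N(\x_i),\qquad
f_N(\x)=\sum_{\beta_1+\beta_2+\dots=N}\binom N\beta_{\!q}x_1^{\beta_1}x_2^{\beta_2}\cdots .
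\end{equation}
For $\alpha\in\FD$ write $\x^\alpha=\prod_{i,j}x_{i,j}^{\alpha^i_j}$, and let $\Coef_{\tmu}$ denote the coefficient of $\x^{\tmu}$.

\begin{thm}\label{t:log}
$E(\MdR;q)=q^{\dmr/2}(q-1)\Coef_{\tmu}\log\Psi$.
\end{thm}

We deduce this from the following lemma. For $\alpha\in\FD$, the notation $S\vdash\alpha$ means that $S$ is a subset of $\FD\setminus\{0\}$ whose elements have sum $\alpha$. Non-zero elements of $\FD$ with sum $\alpha$ are automatically distinct, since their $d$-th components are non-zero and add up to a vector of zeros and ones.

\begin{lem}\label{l:KS}
For $\alpha\in\FD$ we have
\[ \frac{[X_\alpha]}{[\GL_{|\alpha|}]}=\sum_{S\vdash\alpha}\ \prod_{\gamma\in S}a_\gamma . \]
\end{lem}

\begin{proof}
For $\alpha=0$ both sides are $1$. Otherwise let $\FF\in X_\alpha$, and take $e_1,\dots,e_t$ as in Lemma \ref{l:end}. Every $F_j$ and $F'_j$ is the direct sum of its images under the $e_p$. Hence $\FF=\bigoplus_p\FF_p$, where $\FF_p$ is a tuple of split flags on $e_pV$, and $\End(\FF_p)=e_p\End(\FF)e_p=\C$.

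Conversely, in any decomposition of $\FF$ into indecomposables, the projectors are primitive idempotents of $\End(\FF)$ with sum $1$. They must therefore be $e_1,\dots,e_t$. So the decomposition of $V$ is itself unique, and the types of the summands form a set $S\vdash\alpha$.

It follows that direct sum defines a bijective morphism
\[
\coprod_{S\vdash\alpha}\ \GL_{|\alpha|}\times^{\mathrm L_S}\prod_{\gamma\in S}X^\circ_\gamma\ \longrightarrow\ X_\alpha,
\qquad\mathrm L_S=\prod_{\gamma\in S}\GL_{|\gamma|}.
\]
The term indexed by $S$ is a Zariski locally trivial bundle with fibre $\prod_\gamma X^\circ_\gamma$ over $\GL_{|\alpha|}/\mathrm L_S$, the variety of decompositions of $V$. Its class is thus $[\GL_{|\alpha|}]\prod_\gamma a_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
We may compute modulo the monomials which do not divide $\x^{\tmu}$. By \eqref{e:X} and Lemma \ref{l:KS},
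\[
\Psi\equiv\sum_{\alpha\in\FD}\frac{E(X_\alpha;q)}{|\GL_{|\alpha|}|_q}\,\x^\alpha\equiv\prod_{0\neq\gamma\in\FD}\big(1+E(a_\gamma)\,\x^\gamma\big).
\]
Since $\mu^d=(1^n)$, we have $(\x^\gamma)^2\equiv0$ for $\gamma\neq0$. Hence $\log\Psi\equiv\sum_{\gamma\neq0}E(a_\gamma)\x^\gamma$, and Corollary \ref{c:class} finishes the proof.
\end{proof}

\subsection{A closed formula}

This subsection is not needed for Theorem \ref{t:main}.

\begin{cor}\label{c:closed}
In $\mathscr M$ we have
\[
[\MdR]=\BL^{\dmr/2}(\BL-1)\sum_{S\vdash\tmu}(-1)^{|S|-1}(|S|-1)!\prod_{\alpha\in S}\Bigg(\frac{\BL^{r\binom{|\alpha|}2}}{[\GL_{|\alpha|}]}\prod_{i=1}^d\binom{|\alpha|}{\alpha^i}_{\!\BL}\Bigg).
\]
\end{cor}

\begin{proof}
Expand the logarithm in Theorem \ref{t:log}. Each $S$ occurs in $|S|!$ orders, with coefficient $(-1)^{|S|-1}/|S|$, so the two sides have the same image under $E$. By Lemma \ref{l:KS}, \eqref{e:X} and induction on $|\alpha|$, every $a_\alpha$ lies in the subring generated by $\BL^{\pm1}$ and the $(\BL^j-1)^{-1}$. Hence so do both sides, and $E$ is injective on that subring.
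\end{proof}

For $k=0$, grouping the sets $S$ by the partition $(|\alpha|)_{\alpha\in S}$ of $n$ gives the formula of \cite[Theorem 4.3.1]{HWW} over $\C$.

\begin{ex}
Let $n=2$ and $\mu^i=(1^2)$ for all $i$. Then $S$ is either $\{\tmu\}$ or one of $2^{d-1}$ pairs, so
\[ E(\MdR;q)=q^{r+d-3}\,\frac{q^{r-1}(q+1)^{d-1}-2^{d-1}}{q-1}. \]
Let $n=4$, $\bm\mu=((2^2))$ and $\mathbf r=(1)$. The partitions $(4)$, $(3,1)$, $(2^2)$, $(2,1^2)$, $(1^4)$ contribute in turn
\[
\frac q{(q-1)^3}\Big((1+q+2q^2+q^3+q^4)-8(1+q+q^2)-3(3+2q+q^2)+12(4+2q)-36\Big)=q^2+4q.
\]
These agree with the values in \cite[\S5.1, \S6.4]{HWW}.
\end{ex}

\section{Comparison with the Cauchy kernel}\label{s:comp}

\subsection{Symmetric functions}\label{s:sym}

We recall what we need from \cite[Chapter I]{Mac} and \cite[\S2.3]{HLV}. For a symmetric function $f$, the pairing $\langle f,h_\nu\rangle$ is the coefficient of $x_1^{\nu_1}x_2^{\nu_2}\cdots$ in $f$. The map
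\[ \epsilon(f)=\sum_{N\geq0}\langle f,s_{(1^N)}\rangle \]
is a ring homomorphism, namely the one sending the power sum $p_j$ to $(-1)^{j-1}$. The plethystic logarithm is
\[ \Log\Omega=\sum_{j\geq1}\frac{\operatorname{mob}(j)}j\,\psi_j(\log\Omega), \]
where $\operatorname{mob}$ is the M\"obius function and $\psi_j$ raises every variable to its $j$-th power.

The function $\tilde H_\lambda(u,q;\x)$ is homogeneous of degree $|\lambda|$ in $\x$, with coefficients in $\Z[u,q]$. We use two of its standard values \cite[\S VI.8]{Mac}, \cite[\S3.5]{Hai}:
\begin{equation}\label{e:Mac}
\epsilon\big(\tilde H_\lambda(u,q;\x)\big)=\prod_{\square\in\lambda}u^aq^\ell,\qquad
\tilde H_{(1^N)}(u,q;\x)=(q)_N\,h_N\Big[\frac\x{1-q}\Big].
\end{equation}
The bracket denotes evaluation at the variables $x_jq^p$, $p\geq0$. Since $h_j(1,q,q^2,\dots)=1/(q)_j$, the second value is the function $f_N(\x)$ of \eqref{e:Psi}.

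\subsection{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:log}, it remains to prove the following.

\begin{prop}
$\BH_{\tmu,r}(0,q^{1/2})=(q-1)\Coef_{\tmu}\log\Psi$.
\end{prop}

\begin{proof}
Pairing with $\prod_{i\leq d}h_{\mu^i}(\x_i)$ extracts the coefficient of $\x^{\tmu}$. The exponent of $x_{d,1}$ in this monomial is $1$, so the terms $\psi_j(\log\Omega_{d+r})$ with $j\geq2$ do not contribute. We may therefore replace $\Log$ by $\log$ in \eqref{e:H}.

Each monomial of $\log\Omega_{d+r}$ has the same degree in all $d+r$ sets of variables. So pairing with the $r$ Schur functions amounts to applying $\epsilon$ in each of the last $r$ sets. As $\epsilon$ is a ring homomorphism, it commutes with $\log$, and \eqref{e:Mac} gives
\begin{equation}\label{e:twisted}
\frac{\BH_{\tmu,r}(z,w)}{(z^2-1)(1-w^2)}=\Coef_{\tmu}\log\sum_\lambda\mathcal H_\lambda(z,w)\prod_{\square\in\lambda}(z^{2a}w^{2\ell})^r\prod_{i=1}^d\tilde H_\lambda(z^2,w^2;\x_i).
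\end{equation}

Now put $z=0$ and $w^2=q$, so that $(z^2-1)(1-w^2)=q-1$. Every $\mathcal H_\lambda$ and $\tilde H_\lambda$ is regular at $z=0$. Since $r\geq1$, the term of $\lambda$ vanishes as soon as one of its boxes has $a>0$. Only the columns $\lambda=(1^N)$ remain. Their boxes have $a=0$ and $\ell=0,\dots,N-1$, so
\[
\mathcal H_{(1^N)}(0,q^{1/2})=\prod_{\ell=0}^{N-1}\frac1{q^\ell(q^{\ell+1}-1)}=\frac1{|\GL_N|_q},\qquad
\prod_\square q^{r\ell}=q^{r\binom N2},\qquad
\tilde H_{(1^N)}=f_N .
\]
The sum in \eqref{e:twisted} thus becomes $\Psi$. This proves the proposition, and with it Theorem \ref{t:main}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Bo} P.~Boalch. Symplectic manifolds and isomonodromic deformations. \emph{Adv. Math.}, 163:137--205, 2001.

\bibitem{CB} W.~Crawley-Boevey. Geometry of the moment map for representations of quivers. \emph{Compositio Math.}, 126:257--293, 2001.

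\bibitem{CBV} W.~Crawley-Boevey and M.~Van den Bergh. Absolutely indecomposable representations and Kac--Moody Lie algebras. With an appendix by H.~Nakajima. \emph{Invent. Math.}, 155:537--559, 2004.

\bibitem{GH} A.~M. Garsia and M.~Haiman. A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion. \emph{J. Algebraic Combin.}, 5:191--244, 1996.

\bibitem{Hai} M.~Haiman. Combinatorics, symmetric functions, and Hilbert schemes. In \emph{Current Developments in Mathematics, 2002}, pages 39--111. International Press, 2003.

\bibitem{HLV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas. Arithmetic harmonic analysis on character and quiver varieties. \emph{Duke Math. J.}, 160:323--400, 2011.

\bibitem{HMW} T.~Hausel, M.~Mereb and M.~L. Wong. Arithmetic and representation theory of wild character varieties. \emph{J. Eur. Math. Soc.}, 21:2995--3052, 2019. Numbering as in arXiv:1604.03382.

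\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas. Mixed Hodge polynomials of character varieties. With an appendix by N.~M. Katz. \emph{Invent. Math.}, 174:555--624, 2008.

\bibitem{HWW} T.~Hausel, M.~L. Wong and D.~Wyss. Arithmetic and metric aspects of open de Rham spaces. \emph{Proc. Lond. Math. Soc.}, 127:958--1027, 2023. References are to the text of arXiv:1807.04057.

\bibitem{HY} K.~Hiroe and D.~Yamakawa. Moduli spaces of meromorphic connections and quiver varieties. \emph{Adv. Math.}, 266:120--151, 2014.

\bibitem{HJV} V.~Hoskins, J.~Jackson and T.~Vernet. Moduli spaces of representations of quivers with multiplicities via non-reductive GIT. arXiv:2510.24559.

\bibitem{Hua} J.~Hua. Counting representations of quivers over finite fields. \emph{J. Algebra}, 226:1011--1033, 2000.

\bibitem{Kir} A.~A. Kirillov. \emph{Lectures on the Orbit Method}. Graduate Studies in Mathematics 64. Amer. Math. Soc., 2004.

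\bibitem{Le13} E.~Letellier. Quiver varieties and the character ring of general linear groups over finite fields. \emph{J. Eur. Math. Soc.}, 15:1375--1455, 2013.

\bibitem{Le15} E.~Letellier. DT-invariants of quivers and the Steinberg character of $\GL_n$. \emph{Int. Math. Res. Not.}, 2015(22):11887--11908, 2015.

\bibitem{Lu} D.~Luna. Slices \'etales. \emph{M\'em. Soc. Math. France}, 33:81--105, 1973.

\bibitem{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition. Oxford University Press, 1995.

\bibitem{Moz} S.~Mozgovoy. Fermionic forms and quiver varieties. arXiv:math/0610084.

\bibitem{Se} J.-P. Serre. Espaces fibr\'es alg\'ebriques. \emph{S\'eminaire Claude Chevalley}, 3:1--37, 1958.

\bibitem{Ver} T.~Vernet. Positivity for toric Kac polynomials in higher depth. arXiv:2310.02912.

\bibitem{Wy} D.~Wyss. \emph{Motivic and $p$-adic Localization Phenomena}. Thesis, arXiv:1709.06769.

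\end{thebibliography}
\end{document}
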